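\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\val}{\mathsf{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\ee}{\mathrm{e}}

\title{Optimal Competitive Ratios for Online Submodular Maximization\\ with Vector Packing Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online maximization of a monotone submodular function under a vector packing constraint with free disposal. Each item uses at most $k$ dimensions of a knapsack, and at most a $\delta$ fraction of the capacity of each. Chan, Jiang, Tang and Wu (ESA 2017) gave an $O(k/\epsilon^2)$-competitive algorithm for $\delta=1-\epsilon$. They asked whether $O(k)$ is achievable for $\delta=1$, and whether it can be improved for small $\delta$.

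We determine the optimal deterministic and randomized competitive ratios, up to absolute constant factors, for all $k\ge2$ and all $\delta\in(0,1]$. For $\delta=1$ the randomized ratio is $\Theta(k\log k)$, so the first question has a negative answer. For $\delta=1-\epsilon>\frac12$ the deterministic ratio is $\Theta(k/\epsilon)$ and the randomized ratio is $\Theta(k\log\min\{k,1/\epsilon\})$. For $\delta\le1/\log(2k)$ both are $\Theta(\log k)$. Our algorithms run in polynomial time, and our hardness results hold for computationally unbounded algorithms and the cardinality objective.
\end{abstract}

\section{Introduction}

\paragraph{Online Vector Packing Problem.}
A knapsack has $d$ dimensions, each of capacity $1$. Items from a set $\Omega$ are revealed one at a time in an adversarial order. Item $u$ comes with a weight vector $\w_u\in[0,\delta]^d$ that has at most $k$ non-zero coordinates; $k$ is called the \emph{sparsity}. The algorithm holds a set $S$ that must be \emph{feasible} at all times, meaning that $\sum_{u\in S}\w_u(i)\le1$ for every $i\in[d]$. An item can be added to $S$ only on arrival. It can be removed at any later time (\emph{free disposal}), and it is then lost for good. The goal is to maximize $f(S)$ at the end, where $f$ is non-negative, monotone and submodular. The algorithm is given $k$ and $\delta$, and can evaluate $f$ on sets of items that have arrived.

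\paragraph{Competitive Ratio.}
Let $\opt$ be a feasible set of maximum utility. An algorithm is $\alpha$-competitive if $f(\opt)\le\alpha\cdot\E[f(S)]$ on every input sequence. The sequence does not depend on the random choices of the algorithm.

\subsection{Our Results and Techniques}

The problem was introduced by Chan, Jiang, Tang and Wu~\cite{CJTW17}. Their main theorem gives a deterministic $O(k/\epsilon^2)$-competitive algorithm for instances with \emph{slack} $\epsilon$, that is, for $\delta=1-\epsilon$. We are not aware of a later improvement. We find the optimal ratio for every $\delta$.

Throughout, $k\ge2$, logarithms are to base $2$, and hidden constants are absolute. Write
\[
1/\delta=B+\theta,\quad\text{where $B\ge1$ is an integer and $0\le\theta<1$},\qquad x:=\min\{k^{1/B},\,1/\theta\}.
\]
With the convention $1/0=\infty$, define for $B\le\log k$
\[
\DD:=B\cdot\min\bigl\{k^{1/(B-1)},\ (k/\theta)^{1/B}\bigr\},\qquad
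\RR:=k^{1/B}\,(B+\log x).
\]
For $B>\log k$, define $\DD:=\RR:=\log k$.

\begin{theorem}[Algorithms]\label{th:alg}
The Online Vector Packing Problem has a deterministic $O(\DD)$-competitive algorithm and a randomized $O(\RR)$-competitive algorithm. Both run in polynomial time.
\end{theorem}

\begin{theorem}[Hardness]\label{th:hard}
Every deterministic algorithm has competitive ratio $\Omega(\DD)$, and every randomized algorithm has competitive ratio $\Omega(\RR)$. This holds even for $f(S)=|S|$ and unbounded computational power.
\end{theorem}

The following table specializes the theorems to the cases studied in~\cite{CJTW17}, where $0<\epsilon<\frac12$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llccc}
\hline
Weights & Algorithm & Upper bound~\cite{CJTW17} & Lower bound~\cite{CJTW17} & This paper\\
\hline
$\delta=1$ & randomized & none & $\Omega(k)$ & $\Theta(k\log k)$\\
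$\delta=1-\epsilon$ & deterministic & $O(k/\epsilon^2)$ & $\Omega(k+\sqrt{k/\epsilon})$ & $\Theta(k/\epsilon)$\\
$\delta=1-\epsilon$ & randomized & $O(k/\epsilon^2)$ & $\Omega(k/\log k)$ & $\Theta(k\log\min\{k,\frac1\epsilon\})$\\
$\delta\le1/\log(2k)$ & either & $O(k)$ & $\Omega(\frac{\log k}{\log\log k})$ & $\Theta(\log k)$\\
\hline
\end{tabular}
\end{center}

The first and last rows settle the two open problems of~\cite{CJTW17}. In particular, randomization removes the need for slack, but it cannot achieve the ratio $O(k)$. For $\theta\ge\frac12$, our randomized hard instances have weights in $\{0,\delta\}$. They therefore give the tight bound $\Omega(Bk^{1/B})$ for preemptive $B$-matching in hypergraphs of rank $k$, for $B\le\log k$. The randomized upper bound also extends to non-monotone $f$ (Remark~\ref{rem:nonmono}).

\paragraph{Our Techniques.}
Both algorithms separate admission from disposal. As in~\cite{BFS15,CHJKT17,CJTW17}, the value of an item is its marginal utility with respect to all items ever admitted. We admit an item if its value pays for the increase of a potential, which depends on the load of each dimension above each density threshold. This builds on exponential pricing~\cite{AAP93,BN09}, on integration over thresholds~\cite{DHKMY13,TU24}, and on the per-dimension densities of~\cite{CJTW17}. With a suitable growth rate, the potential itself pays for all disposals, and no fractional solution has to be rounded.

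The randomized algorithm uses a slower growth rate. It admits a constant fraction of the optimum, and the loads of the admitted set have an exponential tail. We then sample and repair, in the spirit of the offline algorithm of Bansal et al.~\cite{BKNS10}. The repair has to be done online, and the cost of conflicts between large and tiny weights gives the term $\log x$.

As in~\cite{CJTW17}, our hard instances consist of phases, each of which hides one good item among many. With free disposal, an algorithm can try an item, learn whether it will conflict with the future, and try again. Our main new idea is to test each item at every dyadic time scale, and to reveal each outcome only when that scale has elapsed. Short scales allow many trials and need many tests. These tests are relevant only briefly, so their cost in sparsity is a convergent series. Moreover, one dimension can carry the outcomes of $\Theta(\log x)$ tests.

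\subsection{Related Work}

\paragraph{Free Disposal.}
The model goes back to Feldman et al.~\cite{FKMMP09}. It has been studied for a single knapsack with linear utility~\cite{HKM15}, and for submodular utility under cardinality and matroid constraints~\cite{BFS15,CHJKT17}.

\paragraph{Online Hypergraph Matching.}
For hypergraphs of rank $k$, Tr\"obst and Udwani~\cite{TU24} proved a lower bound of $(\frac12-o(1))k$ when decisions are irrevocable. They also gave a $(1+o(1))\ln k$-competitive algorithm for the fractional problem with linear utility and free disposal. For ordinary graphs, Assadi, Jiang and Xiang~\cite{AJX26} recently showed that preemption does not help to beat the ratio $2$.

\paragraph{Other Models.}
Offline, Bansal et al.~\cite{BKNS10} gave an $O(k^{1/B})$-approximation and a matching integrality gap. The gap instance has a constraint for every $B+1$ items, an idea that we also use. Kesselheim et al.~\cite{KRTV14} studied sparse packing under a random arrival order.

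\paragraph{Future Work.}
We have not optimized the constants. Our hard instances have very many items, and it would be interesting to know whether polynomially many (in $k$) suffice.

\section{Preliminaries}

From now on we divide all weights and capacities by $\delta$. Thus \textbf{weights lie in $[0,1]$ and every dimension has capacity $c:=B+\theta$}. Note that $c<2B$.

Our algorithms maintain a growing set $A$ of \emph{admitted} items, and hold a subset of it. Let $A^u$ be this set just before $u$ arrives. The \emph{value} of $u$ is $\val(u):=f(A^u\cup\{u\})-f(A^u)$, and $\val(X):=\sum_{u\in X}\val(u)$. The following fact is standard~\cite{CHJKT17,CJTW17}.

\begin{fact}\label{fact:sub}
Every $S\subseteq A$ satisfies $f(S)\ge f(\emptyset)+\val(S)$. Moreover, $f(\opt)\le f(\opt\cup A)\le f(\emptyset)+\val(A)+\val(\opt\setminus A)$.
\end{fact}
\begin{proof}
Add the items of $S$ in arrival order. Each gains at least its value, with equality if $S=A$. For the second claim, the marginal utility of $u\notin A$ with respect to $A$ is at most $\val(u)$.
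\end{proof}

We use two forms of the Chernoff--Hoeffding bound. If $Y$ is a sum of independent $[0,1]$-valued variables and $\E[Y]\le m$, then $\Pr[Y\ge B]\le(\ee m/B)^B$. Also, $\mu$ fair coins show fewer than $\mu/4$ heads with probability at most $\ee^{-\mu/8}$.

\section{Deterministic Online Algorithm}\label{sec:det}

\subsection{The Algorithm}

\paragraph{Notation.}
Let $A_i$ be the set of admitted items with $\w_u(i)>0$. The \emph{density} of such an item on dimension $i$ is $\rho_u(i):=\val(u)/\w_u(i)$. We order $A_i$ by decreasing density, breaking ties by arrival time. For $\tau\ge0$, let
\[
L_i(\tau):=\sum_{u\in A_i:\ \rho_u(i)>\tau}\w_u(i).
\]
For every $X\subseteq A_i$ we have
\begin{equation}\label{eq:layer}
\val(X)=\int_0^\infty\sum_{u\in X:\ \rho_u(i)>\tau}\w_u(i)\,d\tau .
\end{equation}
In particular, $\sum_i\int_0^\infty L_i(\tau)\,d\tau\le k\,\val(A)$.

Fix a parameter $\gamma>0$. Let $\Phi$ be the continuous convex function with $\Phi(0)=0$ and slope $\phi_j:=((1+\gamma)^j-1)/k$ on $[j,j+1]$, for $j=0,1,\dots$. Define
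\[
\Psi(L):=\Phi(L)+\frac Lk,\qquad \Pi(A):=\sum_{i\in[d]}\int_0^\infty\Phi(L_i(\tau))\,d\tau .
\]

\paragraph{Online Algorithm.}
When $u$ arrives, do the following.
\begin{enumerate}
\item (Admission.) If $\Pi(A\cup\{u\})-\Pi(A)\le\val(u)/2$, add $u$ to $A$ and to $S$.
\item (Disposal.) For each $i$, remove from $S$ all items of $A_i$ outside the longest prefix of $A_i$ whose weight on dimension $i$ is at most $c$.
\end{enumerate}
Clearly $S$ is feasible after each round. Each $L_i$ is a step function with at most $|A|$ steps, so a round takes polynomial time.

\subsection{Competitive Analysis}

We first compare $A$ with the optimum, and then compare $S$ with $A$.

\begin{lemma}[Admission]\label{lem:admit}
For every $\gamma>0$, we have $\Pi(A)\le\frac12\val(A)$,
\[
\sum_i\int_0^\infty\Psi(L_i(\tau))\,d\tau\le\tfrac32\val(A),\qquad\text{and}\qquad \val(\opt\setminus A)\le3c\gamma\,\val(A).
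\]
\end{lemma}
\begin{proof}
The first bound follows by summing the admission condition, and it implies the second.

We have $\Phi(L+1)-\Phi(L)=\gamma\Psi(L)$, because both sides vanish at $0$ and have slope $\gamma(1+\gamma)^j/k$ on $[j,j+1]$. By convexity,
\begin{equation}\label{eq:growth}
\Phi(L+w)-\Phi(L)\le w\gamma\Psi(L)\qquad\text{for all }L\ge0,\ w\in[0,1].
\end{equation}
The functions $L_i$ only grow over time, and $\Psi$ is increasing. Hence each $u\notin A$ satisfies, in terms of the final loads,
\[
\frac{\val(u)}2<\Pi(A^u\cup\{u\})-\Pi(A^u)\le\gamma\sum_i\w_u(i)\int_0^\infty\Psi(L_i(\tau))\,d\tau .
\]
Sum over $u\in\opt\setminus A$, and use $\sum_{u\in\opt}\w_u(i)\le c$ and the second bound.
\end{proof}

\begin{lemma}[Disposal]\label{lem:dispose}
If $\phi_{B-1}\ge1$ or $\theta\phi_B\ge1$, then $\val(S)\ge\frac12\val(A)$.
\end{lemma}
\begin{proof}
In either case $\Phi(c)\ge\phi_{B-1}+\theta\phi_B\ge1$ and $\phi_B\ge1$. Therefore
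\begin{equation}\label{eq:pay}
\Phi(L)\ge L-c+1\qquad\text{for all }L\ge c.
\end{equation}
Let $X_i$ be the set of items of $A_i$ outside the final prefix. An item that leaves the prefix never returns to it, so $A\setminus S=\bigcup_iX_i$. Apply~\eqref{eq:layer} to $X_i$. If $L_i(\tau)\le c$, the integrand is $0$. Otherwise the prefix has weight more than $c-1$, and all its items have density above $\tau$. The integrand is then less than $L_i(\tau)-c+1\le\Phi(L_i(\tau))$. Hence $\val(A\setminus S)\le\Pi(A)\le\frac12\val(A)$.
\end{proof}

\begin{theorem}\label{th:det}
If $\DD<\infty$, the algorithm with $\gamma:=\min\{(k+1)^{1/(B-1)},(1+k/\theta)^{1/B}\}-1$ has competitive ratio at most $2+6c\gamma=O(\DD)$.
\end{theorem}
\begin{proof}
This $\gamma$ satisfies the hypothesis of Lemma~\ref{lem:dispose}. By Fact~\ref{fact:sub} and the two lemmas,
\[
f(\opt)\le f(\emptyset)+(1+3c\gamma)\val(A)\le(2+6c\gamma)f(S).
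\]
If $B\le\log k$, then $\gamma\le2\DD/B$. If $B>\log k$, then $B\ge2$ and $\ln(k+1)/(B-1)=O(1)$, so $\gamma=O(\log k/B)$.
\end{proof}

\begin{remark}
For slack $\epsilon<\frac12$ we have $B=1$ and $c/\theta=1/\epsilon$, so the ratio is at most $2+6k/\epsilon$. In this case $\Phi(L)=\max\{L-1,0\}/\theta$ also satisfies~\eqref{eq:growth} and~\eqref{eq:pay}, so the algorithm need not know $k$.
\end{remark}

\section{Randomized Online Algorithm}\label{sec:rand}

By Theorem~\ref{th:det} we may assume $B\le\log k$. Set
\[
\gamma:=\frac1c,\qquad\lambda:=6B+4\log(500x),\qquad p:=\frac1{500\,\lambda\,k^{1/B}} .
\]

\subsection{The Algorithm}

\paragraph{Notation.}
We build $A$ by the admission rule of Section~\ref{sec:det}, so $A$ is deterministic. Each admitted item is put into a \emph{sample} $U$ independently with probability $p$. Items are never deleted from $A$ or $U$.

Fix a dimension $i$, and order $U_i:=U\cap A_i$ by density as before. An item of $A_i$ is \emph{big} if $\w_u(i)>\frac12$, and \emph{small} otherwise. Its \emph{size} is $\min\{1,2\w_u(i)\}$. We define:
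\begin{itemize}
\item $Q$, the longest prefix of $U_i$ of total size less than $B+1$. It has at most $B$ big items.
\item $b$, the $B$-th big item of $Q$, if there is one.
\item $Z$, the set of small items $u\in Q$ such that the small items of $U_i$ up to and including $u$ have total weight more than $\theta$.
\end{itemize}

\paragraph{Online Algorithm.}
When an item enters $U$, add it to $S$. Then, for each dimension $i$:
\begin{enumerate}
\item Flag all items of $U_i\setminus Q$.
\item If $b$ exists, flag $b$ when $\val(b)\le\val(Z)$, and flag all items of $Z$ otherwise.
\end{enumerate}
Finally, remove all flagged items from $S$.

\subsection{Competitive Analysis}

\begin{lemma}[Feasibility]
The set $S$ is feasible after every round.
\end{lemma}
\begin{proof}
We have $S\cap A_i\subseteq Q$. If this set has $n\le B-1$ big items, its weight is at most $n+(B+1-n)/2\le B$. Otherwise it contains $b$, so $Z$ was flagged. Its small items then weigh at most $\theta$, and the total is at most $B+\theta$.
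\end{proof}

From here on all quantities refer to the end of the input, unless they carry a time index. Let
\[
\Gamma_i:=\int_0^\infty L_i(\tau)\,2^{L_i(\tau)/(2c)}\,d\tau\ \ge\ \val(A_i).
\]

\begin{lemma}[Exponential Tail]\label{lem:tail}
We have $f(\opt)\le f(\emptyset)+4\val(A)$ and $\sum_i\Gamma_i\le3k\,\val(A)$.
\end{lemma}
\begin{proof}
The first claim follows from Fact~\ref{fact:sub} and Lemma~\ref{lem:admit}. The slope of $k\Psi$ at $z$ is $(1+1/c)^{\lfloor z\rfloor}\ge\frac12\,2^{z/c}$. By Jensen's inequality, $k\Psi(L)\ge\frac12L\,2^{L/(2c)}$. Now apply Lemma~\ref{lem:admit} again.
\end{proof}

Fix a dimension $i$. Let $F:=\val(U_i\setminus Q)$. Let $M:=\min\{\val(b),\val(Z)\}$ if $b$ exists, and $M:=0$ otherwise. The next lemma bounds all losses over time by these two final quantities.

\begin{lemma}[Loss on One Dimension]\label{lem:loss}
The items ever flagged by dimension $i$ have total value at most $3F+2M$.
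\end{lemma}
\begin{proof}
Write $b_t$ and $Z_t$ for the objects in round $t$. Since $U_i$ only grows, three properties hold. An item that leaves the prefix never returns. An item of $Z_t\cap Q$ belongs to $Z_{t'}$ for all $t'\ge t$. If $b_t\in Q$, then $b_t=b$.

The flagged items outside $Q$ have value at most $F$. If a big item of $Q$ is flagged in round $t$, then it is $b$, and $\val(b)\le\val(Z_t)\le\val(Z)+F$. Thus $\val(b)\le M+F$.

Let $X$ be the set of flagged small items of $Q$. If $X\neq\emptyset$, let $t$ be the last round in which Step~2 flags $Z_t$. Then $X\subseteq Z\cap Z_t$, so $\val(X)\le\val(Z)$ and $\val(X)<\val(b_t)$. If $b_t\in Q$, this gives $\val(X)\le M$. Otherwise it gives $\val(X)\le F$.
\end{proof}

\begin{lemma}[Expected Loss]\label{lem:exploss}
Let $\kappa:=(4\ee p\lambda)^B$. Then $\E[F]\le\kappa p\Gamma_i$ and $\E[M]\le2\kappa p\Gamma_i$.
\end{lemma}
\begin{proof}
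For a threshold $\tau$, write $L:=L_i(\tau)$ and $\ell:=L/c$. Let $Y_\tau$ be the total size of the items of $U_i$ with density above $\tau$. Since $\E[Y_\tau]\le2pL$ and $c<2B$,
\begin{equation}\label{eq:chernoff}
\Pr[Y_\tau\ge B]\le(4\ee p\ell)^B=\kappa\,(\ell/\lambda)^B\le\kappa\,\ee^{B\ell/\lambda}\le\kappa\,2^{\ell/4},
\end{equation}
where the last step uses $\lambda\ge6B$.

An item of density above $\tau$ lies in $U_i\setminus Q$ only if it is sampled and the other items contribute at least $B$ to $Y_\tau$. These two events are independent. By~\eqref{eq:layer},
\[
\E[F]\le\int_0^\infty pL\cdot\kappa\,2^{\ell/4}\,d\tau\le\kappa p\Gamma_i .
\]

Next suppose that $M>\tau$. Then $\rho_b(i)\ge\val(b)>\tau$, so at least $B$ sampled big items have density above $\tau$. Since $Q$ has $B$ big items, $Z$ weighs less than $\frac12$. As $\val(Z)>\tau$, some item of $Z$ has density above $\tau$. Hence the following event $\mathcal E_\tau$ occurs: the sampled small items have total value more than $\tau$, and those of density above $\tau$ have total weight more than $\theta$. This event depends only on the small items. With $q(\tau):=\Pr[\mathcal E_\tau]$, independence gives
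\[
\Pr[M>\tau]\le\Pr[Y_\tau\ge B]\cdot q(\tau).
\]
We integrate separately over two sets of thresholds.

Where $\ell\le\lambda$, we have $\Pr[Y_\tau\ge B]\le\kappa$ by~\eqref{eq:chernoff}. Also $\int_0^\infty q(\tau)\,d\tau\le p\,\val(A_i)\le p\Gamma_i$. So these thresholds contribute at most $\kappa p\Gamma_i$.

Where $\ell>\lambda$, we claim that $q(\tau)\le500xpL$. If $x=1/\theta$, this follows from Markov's inequality, which gives $q(\tau)\le pL/\theta$. If $x=k^{1/B}$, then $500xpL=L/\lambda>1$. Since $500x\le2^{\lambda/4}\le2^{\ell/4}$, we get $\Pr[M>\tau]\le\kappa pL\,2^{\ell/2}$. So these thresholds also contribute at most $\kappa p\Gamma_i$.
\end{proof}

\begin{theorem}\label{th:rand}
The randomized algorithm has competitive ratio at most $8/p=O(\RR)$.
\end{theorem}
\begin{proof}
We have $\kappa=(4\ee/500)^B/k\le1/(42k)$. By Lemmas~\ref{lem:tail}--\ref{lem:exploss},
\[
\E[\val(S)]\ge p\,\val(A)-7\kappa p\sum_i\Gamma_i\ge\frac p2\,\val(A).
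\]
Fact~\ref{fact:sub} and Lemma~\ref{lem:tail} now give $\E[f(S)]\ge\frac p8f(\opt)$.
\end{proof}

Theorems~\ref{th:det} and~\ref{th:rand} prove Theorem~\ref{th:alg}.

\begin{remark}[Non-monotone Utility]\label{rem:nonmono}
The bound $O(\RR)$ holds for every non-negative submodular $f$. In both algorithms, reject items of negative value, and admit an item that passes the admission test only with probability $\frac12$. The items that pass but are not admitted have expected value $\E[\val(A)]$. The proof of Lemma~\ref{lem:admit} then gives $\E[f(\opt\cup A)]\le f(\emptyset)+(2+3c\gamma)\E[\val(A)]$.

By \cite[Lemma~2.2]{BFNS14}, if $g$ is non-negative submodular and a random set $A$ contains each item with probability at most $\frac12$, then $\E[g(A)]\ge\frac12g(\emptyset)$. Taking $g(X)=f(\opt\cup X)$ gives $\E[f(\opt\cup A)]\ge\frac12f(\opt)$. The bounds on $\val(S)$ hold for each outcome of $A$.
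\end{remark}

\section{Hardness under Small Weight Assumption}\label{sec:small}

In the rest of the paper $f(S)=|S|$. For randomized algorithms we use Yao's principle~\cite{Yao77}: it suffices to bound the expected utility of deterministic algorithms on a random instance. We first describe a template for our hard instances. It generalizes the nested sets of dimensions in~\cite[Section~5]{CJTW17}.

\paragraph{Tests and Items.}
There are $N$ phases. Each phase has its own finite set of \emph{tests}, and each test $\xi$ has a \emph{secret} bit $\sigma(\xi)$. A \emph{label} for a phase assigns a bit to each of its tests. In each phase, for every label $a$ in lexicographic order, $B$ identical items with label $a$ arrive. Such an item \emph{fails} a test $\xi$ of its phase if $a(\xi)\ne\sigma(\xi)$. It is \emph{good} if it fails no test.

Each phase has a private dimension on which all its items have weight $1$. So at most $B$ items of a phase can be held.

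\paragraph{Chains.}
A \emph{chain} is a set $K$ of tests. An instance has a list of chains, fixed in advance, in which repetitions are allowed. Each entry $K$ of the list has its own $2^{|K|}$ dimensions $(K,z)$, for $z\in\{0,1\}^K$. We call $(K,\sigma|_K)$ its \emph{true} dimension. Let
\[
H:=\min\{N,\lceil1/\theta\rceil-1\},\qquad h:=\lceil N/H\rceil\le1+2\theta N .
\]
Note that $\theta<1/H\le1$. The weights on these dimensions are given by two rules, and are $0$ otherwise.
\begin{itemize}
\item An item of phase $t$ with label $a$ has weight $1$ on $(K,z)$ if $z$ agrees with $\sigma$ on all tests of $K$ from phases before $t$, and $z$ differs from $a$ on some test of $K$ from phase $t$.
\item A phase that is later than all tests of $K$ may \emph{read} $K$. All its items then have weight $1/H$ on the true dimension of $K$. At most $H$ phases read any one entry.
\end{itemize}
A \emph{replicated} chain is listed $h$ times, and a phase $t$ that reads it uses copy number $\lceil t/H\rceil$. So any number of phases may read a replicated chain.

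\begin{lemma}[Properties of the Template]\label{lem:template}\leavevmode
\begin{enumerate}
\item[(a)] The $NB$ good items form a feasible set.
\item[(b)] An item that fails a test of $K$ has weight $1$ on the true dimension of $K$. In particular, $B$ such items cannot be held together with an item of a phase that reads $K$.
\item[(c)] The weights in phase $t$ depend on the secret of a test $\xi$ only if $\xi$ belongs to an earlier phase, and some chain containing $\xi$ has a test of phase $t$ or is read by phase $t$.
\item[(d)] The sparsity in phase $t$ is at most $1+\sum_K2^{|K|}$ plus the number of entries read by phase $t$. The sum is over the entries that have a test of phase $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z\ne\sigma|_K$, the only good items that use $(K,z)$ are those of the earliest phase in which $z$ differs from $\sigma$. Their load is $B$. Good items use a true dimension only by reading it, with load at most $H\cdot B/H=B$. This proves (a). For (b), note that $B+1/H>c$. The other claims restate the rules.
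\end{proof}

\begin{lemma}\label{lem:logk}
For every $\delta$, every randomized algorithm has competitive ratio $\Omega(\log k)$.
\end{lemma}
\begin{proof}
We may assume that $k$ is large. Choose $N=\Theta(\log k)$ with $1+8N2^N\le k$. Give each phase $\mu:=8N$ tests with independent uniform secrets. For each $\omega\in[\mu]$, one chain consists of the $\omega$-th tests of all phases. No chain is read, and the sparsity is at most $1+\mu2^N\le k$.

At the end of a phase, mark each held item of that phase that fails fewer than $\mu/4$ tests. The secrets of the phase are independent of the input so far. So each of these at most $B$ items is marked with probability at most $\ee^{-N}\le1/N$, and in expectation at most $B$ items are ever marked.

An unmarked held item has weight $1$ on at least a quarter of the $\mu$ true dimensions. Each of these dimensions has room for at most $B$ items, so at most $4B$ unmarked items are held. The expected utility is at most $5B$, while the optimum is at least $NB$.
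\end{proof}

This proves Theorem~\ref{th:hard} for $B>\log k$. In the next two sections we assume $B\le\log k$.

\section{Hardness for Deterministic Algorithms}\label{sec:harddet}

Against a deterministic algorithm we may build the input adaptively. The first instance modifies the one in~\cite[Section~3.3]{CJTW17}, so that many items can share a dimension.

\begin{lemma}\label{lem:det1}
For $B=1$, every deterministic algorithm has competitive ratio $\Omega(k/\theta)$. The ratio is unbounded if $\theta=0$.
\end{lemma}
\begin{proof}
Let $m$ be a positive integer with $1/m>\theta$. We can take $m\ge1/(2\theta)$ if $\theta>0$, and any $m$ if $\theta=0$. Present $(k-1)m$ items. Each \emph{owns} $k-1$ new dimensions, on which it has weight $1$. If the algorithm holds an item $u$ when the $j$-th item arrives, the new item also has weight $1/m$ on the $\lceil j/m\rceil$-th dimension owned by $u$. We then call $u$ its parent.

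An item cannot be held with its parent, so by induction the algorithm never holds two items. The parent relation is a forest. In a proper $2$-coloring of it, each color class is feasible, because it uses a dimension either through the owner or through at most $m$ children. So the optimum is at least $(k-1)m/2$.
\end{proof}

\begin{lemma}\label{lem:det2}
For $2\le B\le\log k$, every deterministic algorithm has competitive ratio $\Omega(\DD)$.
\end{lemma}
\begin{proof}
Use the template with $N:=Br$ phases, where $r$ is chosen below, and $\mu:=8B$ tests per phase. For each $\omega\in[\mu]$ and each non-empty set $T$ of at most $B$ phases, the $\omega$-th tests of the phases in $T$ form a replicated chain $K_{T,\omega}$.

After each phase, choose its secrets so that every held item of that phase fails at least $\mu/4$ tests. This is possible, since random secrets violate the requirement with probability at most $B\ee^{-B}<1$. Phase $t$ reads every $K_{T,\omega}$ such that the algorithm holds an item of each phase in $T$ just before phase $t$.

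We claim that at most $5B$ items are held after each phase. If no item of the current phase is held, this follows by induction. Otherwise fewer than $4B$ older items are held. Indeed, among $4B$ older items, some $B$ would fail their $\omega$-th test for a common $\omega$, contradicting Lemma~\ref{lem:template}(b). So the competitive ratio is at least $NB/(5B)=Br/5$.

We have $\sum_{j<B}\binom Nj\le r^{B-1}(1+1/r)^N\le\ee^Br^{B-1}$. Hence the sparsity is at most
\[
1+\mu h\,2^B\ee^Br^{B-1}+\mu\,2^{5B}\le C^Br^{B-1}(1+\theta r)
\]
for an absolute constant $C\ge1$. Take $r:=\lfloor\DD/(2C^2B)\rfloor$. Then both $r^{B-1}$ and $\theta r^B$ are at most $k/(2C^2)^{B-1}\le k/(2C^B)$, so the sparsity is at most $k$. If $r\ge1$, we are done. If $r=0$, then $\DD=O(B)=O(\log k)$ and Lemma~\ref{lem:logk} applies.
\end{proof}

\section{Hardness for Randomized Algorithms}\label{sec:hardrand}

We complete the proof of Theorem~\ref{th:hard} with the bound $\Omega(\RR)$. The case $B=1$, $\theta=0$ gives $\Omega(k\log k)$, and may be kept in mind on a first reading.

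\subsection{Distribution of Hard Instances}

Let $g,r\ge1$ be powers of $2$, to be chosen later. Set $G:=g^2$ and $\mu:=gB$. There are $N:=GBr$ phases $(e,s)$, in lexicographic order. We call $e\in[G]$ the \emph{epoch} and $s\in[Br]$ the \emph{position}.

\paragraph{Intervals and Tests.}
Split the positions into $B$ \emph{blocks} of $r$ consecutive positions. The blocks are the \emph{intervals} of depth $0$. The two halves of an interval of depth $j<\log r$ are intervals of depth $j+1$. For $s<s'\le\infty$, let $I(s,s')$ be the largest interval that contains $s$ but not $s'$. Let $I(s,s):=\{s\}$. For an interval $I$ of depth $j$, define
\[
m(I):=m_j:=(j+2)(j+3)(2j+4).
\]
The tests of phase $(e,s)$ are the tuples $(e,s,I,\omega,\iota)$, where $I\ni s$ is an interval, $\omega\in[\mu]$ and $\iota\in[m(I)]$. Such a test is \emph{due} at the end of the last phase of $I$ in epoch $e$. All secrets are independent and uniform.

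\paragraph{Random Rows.}
Define dyadic intervals of epochs in the same way, with $[G]$ at depth $0$. We call them \emph{periods}. At the end of each period $J$ of depth $j\ge1$, draw a list $X_J$ of $2j+2$ independent uniform elements of $[\mu]$. For $e'<e$, let $J(e',e)$ be the largest period that contains $e'$ but not $e$. Set
\[
W_e:=\{(e',\omega): e'<e,\ \omega\in X_{J(e',e)}\}.
\]
This set is determined before epoch $e$ begins. For fixed $e$, at most one period of each depth occurs as $J(e',e)$. Hence
\[
|W_e|\le\sum_{j\ge1}G2^{-j}(2j+2)=6g^2,
\]
and $W_e$ has at most $\mu^{O(\log^2g)}=2^{O(gB)}$ possible values. Split each possible value, in a fixed way, into at most $6g$ \emph{rows} of at most $g$ pairs each.

\paragraph{Chains.}
A \emph{pattern} $P$ consists of positions $s_1\le\dots\le s_B$, an \emph{end} $s_{B+1}\in[Br]\cup\{\infty\}$ with $s_{B+1}>s_B$, and indices $\iota_i\in[m(I_i)]$ for $i\in[B]$, where $I_i:=I(s_i,s_{i+1})$. Given sets $V_1,\dots,V_B\subseteq[G]\times[\mu]$, let
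\[
K(P;V_1,\dots,V_B):=\{(e',s_i,I_i,\omega,\iota_i): i\in[B],\ (e',\omega)\in V_i\}.
\]
The instance has two kinds of chains.
\begin{itemize}
\item \emph{Local chains.} For each epoch $e$, each $\omega\in[\mu]$ and each pattern with a finite end $s'$, list once the chain with $V_1=\dots=V_B=\{(e,\omega)\}$. It is read by phase $(e,s')$ only.
\item \emph{Global chains.} For each epoch $e\ge2$, each possible value $W$ of $W_e$, each sequence $V_1,\dots,V_B$ of rows of $W$ (with repetition) and each pattern with end $\infty$, list the chain as a replicated chain. If $W_e=W$, it is read by every phase of epoch $e$. Otherwise it is not read.
\end{itemize}
The list itself is not random. A local chain has at most $B$ tests, and a global chain has at most $gB$.

\begin{lemma}[Delayed Secrets]\label{lem:delay}
The items that arrive before a test is due do not depend on its secret. The items that arrive before the end of a period $J$ do not depend on $X_J$.
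\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:template}(c). Consider a test $(e,s_i,I_i,\omega,\iota_i)$ of a chain, and a later phase that has a test in the chain or reads it. If that phase is in a later epoch, the test is already due. Otherwise the phase is $(e,s_{i'})$ with $s_{i'}>s_i$, so $s_{i'}\ge s_{i+1}$. The interval $I_i$ either equals $\{s_i\}$ or ends before $s_{i+1}$, so again the test is already due. Finally, $X_J$ affects only which chains are read after $J$.
\end{proof}

We may therefore draw each secret when its test is due. At the end of a period $J$, we draw $X_J$ after the secrets due at that time.

\subsection{Analysis}

\begin{lemma}[Utility of the Algorithm]\label{lem:utility}
Every deterministic algorithm holds at most $8B$ items in expectation at the end.
\end{lemma}
\begin{proof}
Let $S_t$ be the set held at the end of phase $t$, and let $M:=\max_t\E|S_t|$, which is finite. We mark lucky items, show that few are marked, and show that few unmarked items can be held.

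\medskip\noindent\emph{Marks at the ends of intervals.}
An item of phase $(e,s)$ \emph{escapes} $(I,\omega)$, where $I\ni s$, if it fails none of the $m(I)$ tests $(e,s,I,\omega,\cdot)$. Suppose an interval $I$ of depth $j$ ends in epoch $e$. Mark each held item from this epoch and interval that escapes $(I,\omega)$ for at least $\frac{\mu}{(j+2)(j+3)}$ values of $\omega$.

By Lemma~\ref{lem:delay}, these secrets are independent of the held set. A union bound over subsets of $[\mu]$ shows that each held item is marked with probability at most
\[
2^\mu\cdot2^{-m_j\mu/((j+2)(j+3))}=2^{-(2j+3)\mu}.
\]
Over all epochs there are $GB2^j$ intervals of depth $j$. Since $GB\le\mu^2$, the expected number of these marks is at most
\[
M\sum_{j\ge0}GB\,2^j\,2^{-(2j+3)\mu}\le2\mu^28^{-\mu}M\le M/4 .
\]
At a given time, say that $\omega$ \emph{catches} an item if the item escapes $(I,\omega)$ for none of its intervals $I$ that have ended. We have $\sum_{j\ge0}\frac1{(j+2)(j+3)}=\frac12$. So an unmarked held item is always caught by at least half of all $\omega\in[\mu]$. Once the epoch of an item is over, the set of $\omega$ that catch it no longer changes.

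\medskip\noindent\emph{Marks at the ends of periods.}
When a period $J$ of depth $j\ge1$ ends, mark each unmarked held item from an epoch in $J$ that is caught by no element of $X_J$. For each such item this has probability at most $2^{-(2j+2)}$. The expected number of these marks is at most $M\sum_{j\ge1}2^j2^{-(2j+2)}=M/4$.

\medskip\noindent\emph{Unmarked items.}
Suppose $S_t\ne\emptyset$, and let $(e,s')$ be the last phase that has an item in $S_t$. At most $B$ items of $S_t$ come from this phase.

Suppose $S_t$ has $2B$ unmarked items from earlier phases of epoch $e$. By averaging, at the start of phase $(e,s')$ a single $\omega$ catches $B$ of them. Call them $u_1,\dots,u_B$, with positions $s_1\le\dots\le s_B$, and set $s_{B+1}:=s'$. Each $I_i=I(s_i,s_{i+1})$ ends before $s'$, so $u_i$ fails some test $(e,s_i,I_i,\omega,\iota_i)$. These tests form a local chain that is read by $(e,s')$. This contradicts Lemma~\ref{lem:template}(b).

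Suppose $S_t$ has $B$ unmarked items $u_1,\dots,u_B$ from epochs $e_1,\dots,e_B<e$. Number them so that their positions satisfy $s_1\le\dots\le s_B$, and set $s_{B+1}:=\infty$. Item $u_i$ was held at the end of $J(e_i,e)$, so it is caught by some $\omega_i\in X_{J(e_i,e)}$. Hence it fails some test $(e_i,s_i,I_i,\omega_i,\iota_i)$. Let $V_i$ be the row of $W_e$ that contains $(e_i,\omega_i)$. The global chain with this pattern and these rows contains all $B$ tests, and it is read by $(e,s')$. This again contradicts Lemma~\ref{lem:template}(b).

Thus $S_t$ has at most $4B$ unmarked items. It follows that $M\le4B+M/2$, so $M\le8B$.
\end{proof}

\begin{lemma}[Sparsity]\label{lem:sparsity}
For an absolute constant $C\ge2$, every instance has sparsity at most
\[
(Cgr)^B+2^{CgB}\,r^{B-1}(1+\theta r).
\]
If $g=1$, the second term can be omitted.
\end{lemma}
\begin{proof}
Let $C_1:=2\sum_{j\ge0}2^{-j}m_j<\infty$. For every position $s$ and every block $\beta$, we claim that
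\begin{equation}\label{eq:schur}
\sum_{s'\in\beta,\ s'\ge s}m(I(s,s'))\le C_1r
\qquad\text{and}\qquad
\sum_{s'\in\beta,\ s'\le s}m(I(s',s))\le C_1r .
\end{equation}
If $s\notin\beta$, every term equals $m_0$. If $s\in\beta$, then in either sum at most $r2^{-j}$ positions $s'\ne s$ give an interval of depth $j$. The term $s'=s$ equals $r2^{-j}m_j$ with $j=\log r$. This proves the claim.

We now count the patterns in which one given $s_i$ has a given finite value. The blocks of the positions form a non-decreasing sequence, for which there are at most $4^B$ choices. Given the positions, there are $\prod_{i'}m(I(s_{i'},s_{i'+1}))$ choices of indices. Sum over the free positions using~\eqref{eq:schur}, working from both ends towards $s_i$. This gives at most
\[
P_1:=4^B(C_1r)^B\ \text{ patterns with a finite end, and }\quad
P_2:=4^Bm_0(C_1r)^{B-1}\ \text{ with end }\infty .
\]

Fix a phase, and apply Lemma~\ref{lem:template}(d). The phase reads at most $\mu P_1$ local chains and at most $(6g)^B\cdot BrP_2$ global chains. It has tests in at most $\mu BP_1$ local chains, each with at most $2^B$ dimensions. Together with the private dimension, these contribute at most $(Cgr)^B$.

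The phase also has tests in at most $G\cdot2^{O(gB)}\cdot(6g)^B\cdot BP_2\cdot h$ entries that are global chains, each with at most $2^{gB}$ dimensions. Since $h\le1+2\theta g^2Br$, these contribute at most $2^{CgB}r^{B-1}(1+\theta r)$. If $g=1$, there is one epoch and no global chain.
\end{proof}

\begin{theorem}\label{th:hardrand}
For $B\le\log k$, every randomized algorithm has competitive ratio $\Omega(\RR)$.
\end{theorem}
\begin{proof}
Let $y:=k^{1/B}$. Let $g$ be the largest power of $2$ that is at most $\max\{1,\frac{\log x}{2CB}\}$. Then $gB=\Omega(B+\log x)$. If $g\ge2$, then $y\ge x\ge2^{2CgB}\ge2Cg$. If $g=1$ and $y<2C$, then $\RR=O(B)=O(\log k)$ and Lemma~\ref{lem:logk} applies. So we may assume $y\ge2Cg$. Let $r$ be the largest power of $2$ that is at most $y/(2Cg)$.

The first term in Lemma~\ref{lem:sparsity} is at most $k/2$. If $g\ge2$, then $4\le2^{CgB}\le\sqrt x$, so the second term is at most
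\[
\sqrt x\,\Bigl(\frac ky+\theta k\Bigr)\le\frac{2k}{\sqrt x}\le\frac k2 .
\]
Hence the sparsity is at most $k$. By Lemmas~\ref{lem:template}(a) and~\ref{lem:utility} and Yao's principle, the competitive ratio is at least
\[
\frac{NB}{8B}=\frac{g^2Br}{8}\ge\frac{gBy}{32C}=\Omega\bigl(k^{1/B}(B+\log x)\bigr).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:logk}, \ref{lem:det1} and~\ref{lem:det2} and Theorem~\ref{th:hardrand} together prove Theorem~\ref{th:hard}.

\end{document}
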